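\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\mh}{\mu^{1/2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak{a}}
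\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\allowdisplaybreaks

\begin{document}

\title[Non-cutoff Boltzmann equation in bounded domains]{A Barrier Proof of Stability for the Non-cutoff Boltzmann Equation in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deng's theorem that the global Maxwellian is exponentially stable for the non-cutoff Boltzmann equation in a bounded domain, with inflow or Maxwell boundary conditions, for hard and soft potentials. The proof rests on one barrier, which is a supersolution at large velocities and is strictly contracted by the wall. The level functions near the maximum then vanish on the incoming boundary, and a single linear estimate gives the $L^\infty$ bound. We neither extend the equation across the boundary nor regularize it. The argument removes the assumption on high moments and covers $C^2$ domains and purely diffuse reflection. We also show that two constants in the original Maxwell statement have to be corrected.
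\end{abstract}
\subjclass[2020]{Primary 35Q20; Secondary 76P05, 35B40, 82C40}
\keywords{Boltzmann equation, bounded domain, barrier, comparison principle, global existence}

\maketitle
\tableofcontents

\section{Introduction}

Under Grad's angular cutoff, the Boltzmann equation in a bounded domain has a well-developed theory, both for renormalized solutions \cite{Ham,Mis} and near equilibrium \cite{Guo}. Without cutoff the collision operator is a fractional diffusion, and the $L^\infty$ bound needed for the nonlinear term cannot be obtained by integrating along characteristics. Deng \cite{Deng} overcame this and constructed global, exponentially decaying solutions near a Maxwellian in general domains. The purpose of this paper is to give a much shorter proof of that result.

\subsection{Model and bounded domain}
Let $\Omega\subset\R^3$ be bounded, open and connected, with $C^2$ boundary. We extend the outward unit normal to a $C^1$ vector field $n(x)$, and write
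\[
\Si=\pa\Omega\times\R^3,\qquad \Si_\pm=\{(x,v)\in\Si:\pm v\cdot n(x)>0\},\qquad X=\pa_t+v\cdot\na_x .
\]
The Boltzmann equation is
\[
XF=\int_{\R^3}\int_{\Sph^2}B\,(F'_*F'-F_*F)\,d\sigma dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Here $B=|v-v_*|^\ga b(\cos\theta)$, where $\theta$ is the angle between $\sigma$ and $v-v_*$. We assume that $b$ is supported in $\theta\le\pi/2$ and that
\begin{equation}\label{kernel}
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,\qquad -\tfrac32<\ga\le2 .
\end{equation}
We put $\nu=\ga+2s$.

\subsection{Reformulation and boundary conditions}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=\mu+\mh f$, and
\[
\Ga(\psi,g)=\int_{\R^3}\int_{\Sph^2}B\,\mh_*(\psi'_*g'-\psi_*g)\,d\sigma dv_*,\qquad Lg=\Ga(\mh,g)+\Ga(g,\mh).
\]
We treat both boundary conditions at once, in the form
\begin{equation}\label{B1}
Xf=\Ga(\mh+f,f)+\Ga(f,\mh),\qquad f(0)=f_0,\qquad f|_{\Si_-}=g+Rf .
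\end{equation}
\begin{enumerate}
\item For the \emph{inflow} condition, $g$ is given and $R=0$. In inequalities that contain $\al$ we then set $\al=1$.
\item For the \emph{Maxwell} condition, $g=0$, $\al\in(0,1]$, and
\[
Rf=(1-\al)f(x,R_Lv)+\al R_Df,\qquad R_Df=\sqrt{2\pi}\,\mh(v)\int_{u\cdot n>0}f\mh\,(u\cdot n)\,du .
\]
Here $R_Lv$ is either $-v$ or $v-2(v\cdot n)n$. Note that $R\mh=\mh$.
\end{enumerate}

\subsection{Notations, weight function and function spaces}
Let $\jb v=(1+|v|^2)^{1/2}$ and $r_\pm=\max\{\pm r,0\}$. We write $|\cdot|_2$, $\|\cdot\|$ and $\|\cdot\|_{\Si_\pm}$ for the $L^2$ norms on $\R^3$, $\Omega\times\R^3$ and $\Si_\pm$, the last with the measure $|v\cdot n|\,dSdv$. Inner products and dualities are denoted by $(\cdot,\cdot)$. The projection of $L^2_v$ onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\mh$ is $P$. Constants may depend on $\Omega$, $\al$, $B$ and the exponent $l$ below, but never on time.

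\subsubsection{Weight function}
Fix $l\ge\ga+10$ and a smooth $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[\frac12,\infty)$. Our barrier is
\begin{equation}\label{phi}
\vp(x,v)=\jb v^{-l}\quad\text{(inflow)},\qquad
\vp(x,v)=\jb v^{-l}+a_l\,\mh(v)\,\vartheta(v\cdot n(x))\quad\text{(Maxwell)},
\end{equation}
where $a_l=4\sqrt{2\pi}\int_{u_1>0}\jb u^{-l}\mh u_1\,du$. Thus $\vp\approx\jb v^{-l}$. We set $\|f\|_\vp=\operatorname{ess\,sup}|f|/\vp$, the supremum being over all the variables of $f$.

\subsubsection{Dissipation norm and solutions}
With $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$, the norm of \cite{GS} is
\[
|g|_D^2=|\jb v^{\nu/2}g|_2^2+\iint_{d(v,v')\le1}(\jb v\jb{v'})^{\frac{\nu+1}2}\frac{(g'-g)^2}{d(v,v')^{3+2s}}\,dvdv' .
\]
It is equivalent to the dissipation norm used in \cite{Deng}. Let $\|f\|_D^2=\int_\Omega|f|_D^2\,dx$, and let $V$ be the Hilbert space with norm $(|g|_2^2+|g|_D^2)^{1/2}$. For $T<\infty$ put
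\[
Q=(0,T)\times\Omega,\qquad Z=Q\times\R^3,\qquad \W=\{f\in L^2(Q;V):Xf\in L^2(Q;V')\}.
\]
Elements of $\W$ have traces, by Lemma \ref{trace}. A \emph{solution} on $[0,T]$ is a function $f\in\W$ with $\|f\|_\vp<\infty$ that satisfies \eqref{B1}, the equation in distributions and the data as traces. By the Green formula \eqref{green}, it is a weak solution in the sense of \cite{Deng}.

\subsection{Main result: inflow boundary}
Throughout, $\zeta=s/(8s+6)$.

\begin{Thm}[Inflow boundary condition]\label{ThmIn}
Assume \eqref{kernel} and $l\ge\ga+10$. There are $\ve_*,c_0>0$ with the following property. Suppose that $f_0\ge-\mh$, $g\ge-\mh$, and
\[
\ve_\infty:=\|\jb v^lf_0\|_{L^\infty}+\|\jb v^lg\|_{L^\infty}\le\ve_*,\qquad
\ve_1:=\|f_0\|^2+\int_0^\infty\|g\|_{\Si_-}^2\,dt\le\ve_* .
\]
Then \eqref{B1} has a global solution with $F\ge0$. The solution and its traces satisfy
\[
\|\jb v^lf\|_{L^\infty}\le\ve_\infty+C\ve_1^\zeta .
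\]
For all $k\ge0$, $\kappa\in[0,c_0]$ and $t\ge0$, whenever the right side is finite,
\begin{multline}\label{L2}
e^{2\kappa t}\|\jb v^kf(t)\|^2+\int_0^te^{2\kappa\tau}\Big(\|\jb v^kf\|^2+\|\jb v^kf\|_D^2+\|\jb v^kf\|_{\Si_+}^2\Big)d\tau\\
\le C_k\Big(\|\jb v^kf_0\|^2+\int_0^te^{2\kappa\tau}\|\jb v^kg\|_{\Si_-}^2\,d\tau\Big).
\end{multline}
The rate $c_0$ is independent of $k$ and $l$.
\end{Thm}

\subsection{Main result: Maxwell boundary}

\begin{Thm}[Maxwell boundary condition]\label{ThmMax}
Assume \eqref{kernel}, $l\ge\ga+10$ and $\al\in(0,1]$. There are $\ve_*,c_0>0$ with the following property. Suppose that $f_0\ge-\mh$, $\int_{\Omega\times\R^3}f_0\mh=0$ and $\ve_\infty:=\|f_0\|_\vp\le\ve_*$, and put $\ve_1=\|f_0\|^2$. Then \eqref{B1} has a global solution with $F\ge0$. It satisfies \eqref{L2} with $g=0$, with $c_0$ independent of $k$ and $l$, and
\begin{equation}\label{LinfMax}
\|f\|_\vp\le\ve_\infty+C\ve_1^\zeta,\qquad \|\jb v^lf\|_{L^\infty}\le C\|\jb v^lf_0\|_{L^\infty}.
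\end{equation}
\end{Thm}

\begin{Rem}\label{compare}
These are Theorems 1.1 and 1.2 of \cite{Deng}; the cases $\kappa=0$ and $\kappa=c_0$ of \eqref{L2} give the energy and decay estimates there. Our hypotheses are weaker. We need no bound on a high moment $\|\jb v^{l_0}f_0\|$, the boundary is $C^2$ rather than $C^3$, and $\al=1$ is allowed. The condition $g\ge-\mh$ is necessary for $F\ge0$, and is assumed in the non-negativity theorem of \cite{Deng}.

Two constants equal to $1$ in the printed Maxwell theorem are not reproduced here, because they are false in general (Appendix \ref{App}). The first is in the decay estimate, where a constant $C_k$ is needed. The second is the coefficient of $\ve_\infty$ in the $L^\infty$ bound, which is stated there for a reflection-symmetric weight $W\approx\jb v^l$. Estimate \eqref{LinfMax} gives the coefficient $1$ for the equivalent weight $1/\vp$. For $W$ it gives $\|Wf\|_{L^\infty}\le C\|Wf_0\|_{L^\infty}$, which implies the printed bound when $\|Wf_0\|_{L^\infty}\le\ve_1^\zeta$.
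\end{Rem}

\subsection{Main difficulties and idea of the proof}
The $L^2$ theory closes once $\|f\|_\vp$ is small, so the main task is to bound $M=\|f\|_\vp$. In \cite{Deng} this is done by extending the solution outside $\Omega$ along Vlasov flows, proving a trace lemma for level functions and an $L^p$ averaging lemma in Besov spaces, and passing through several regularized equations. We use three observations instead.

\subsubsection{The wall contracts the barrier}
The function \eqref{phi} is larger on incoming than on outgoing velocities, and satisfies $R\vp\le(1-\frac\al2)\vp$. Hence $f-K\vp\le0$ on $\Si_-$ for every level $K\ge(1-\frac\al2)M$. These levels suffice to bound $M$, so the Maxwell problem reduces to a problem with zero inflow.

\subsubsection{Large velocities are handled by comparison}
A pointwise computation shows that $\vp$ is a supersolution outside a ball in $v$. Thus $f-K\vp$ is dominated by the solution $z$ of a linear problem with zero data, whose source is the indicator of the part $E$ of the level set inside that ball.

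\subsubsection{The boundary term has a sign}
Since $z\ge0$ vanishes on the incoming boundary, we can test its equation with a nonnegative whole-space Kolmogorov potential and discard the boundary term. This gives $\int_Ez\lesssim|E|^{1+\zeta}$, and Stampacchia's iteration concludes.

The same barrier gives an invariant convex set for Schauder's theorem, so solutions are constructed directly for all $s\in(0,1)$.

\subsection{Related works}
To our knowledge, \cite{Deng} contains the only previous proof of these theorems. From it we keep the $L^2$--$L^\infty$ scheme and the idea of adapting the weight to the wall. The weighted level functions go back to \cite{AMSY}.

The closest work in method is that of Carrapatoso and Mischler \cite{CM} on the Landau equation. They twist the weight to make a damped semigroup contractive under Maxwell reflection, prove ultracontractivity, and conclude by the Schauder--Tychonoff theorem. Ouyang and Wu \cite{OW} combine energy estimates with a comparison principle for the Landau equation, and also obtain uniqueness, which neither \cite{Deng} nor this paper addresses. For the non-cutoff Boltzmann equation in a domain, conditional bounds are proved in \cite{OS,IL}. Barriers are used without boundary in \cite{SS}.

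Several techniques below are borrowed. Subsolutions with zero inflow are extended by zero in \cite{Sil,Zhu}, and gain of integrability through the Kolmogorov fundamental solution comes from \cite{PP,IS}. Lemma \ref{small} is a dual form of these two ideas, and the iteration is from \cite{Sta}. The trace lemma follows \cite{Mis,OS}. The change of variables in Section \ref{SecColl} is that of the cancellation lemma \cite{ADVW}, and Lemmas \ref{point}(c) and \ref{energy}(b) are variants of estimates in \cite{Pao} and \cite{AMUXY}. The macroscopic test functions follow \cite{EGKM,BCMT}. The multiplier $x\cdot v/\jb v$, which gives exponential decay for soft potentials, is that of \cite{DD,Deng}; see also \cite{LP}.

\subsection{Outline of the paper}
Section \ref{SecTool} contains the collision estimates, the barrier and the trace lemma. Section \ref{SecLin} solves the linear inflow problem, and Section \ref{SecInf} proves the $L^\infty$ estimate. Section \ref{SecNon} proves the main theorems, using the $L^2$ estimate established in Section \ref{SecL2}.

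\section{Toolbox}\label{SecTool}

\subsection{Standard results}
Besides Schauder's theorem and $H^2$ regularity for the Neumann problem, we quote three results. None of them involves a boundary.

\begin{Thm}[{\cite[Theorem 2.1, (6.6) and (2.13)]{GS}}]\label{GS}
Under \eqref{kernel},
\[
|(\Ga(\psi,g),h)|\lesssim|\psi|_2|g|_D|h|_D,\qquad (Lg,g)\le-c\,|(I-P)g|_D^2 .
\]
\end{Thm}

\begin{Thm}[Velocity averaging, \cite{DL}]\label{aver}
Let $u_j$ be bounded in $L^2(\R^7)$ and supported in a fixed compact set, with $Xu_j$ bounded in $L^2(\R^4;H^{-1}_v)$. Then $\int u_j\eta\,dv$ is bounded in $H^{1/4}(\R^4)$ for each $\eta\in C_c^\infty(\R^3)$.
\end{Thm}

If $u_j$ is also bounded in $L^2(\R^4;H^s_v)$, mollification in $v$ shows that it is relatively compact in $L^2$.

\begin{Thm}[{\cite[Chapter III]{Lions}}]\label{Lions}
Let $\mathcal T$ be a pre-Hilbert space continuously embedded in a Hilbert space $\mathcal H$. Let $a(f,\Phi)$ be bilinear on $\mathcal H\times\mathcal T$ and continuous in $f$, with $a(\Phi,\Phi)\ge c\|\Phi\|_{\mathcal T}^2$. Then every element of $\mathcal T'$ equals $a(f,\cdot)$ for some $f\in\mathcal H$.
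\end{Thm}

We have $d(v,v')\ge|v-v'|$, and $|\{v':d(v,v')\le r\}|\lesssim r^3/\jb v$ for $r\le1$. The following facts are then immediate from the definition of $|\cdot|_D$. Here and below $\chi_j=\chi(v/j)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$.
\begin{itemize}
\item On functions supported in a fixed ball, $|\cdot|_D$ is equivalent to the $H^s$ norm.
\item $|mg|_D\lesssim\|m\|_{W^{1,\infty}}|g|_D$, and $\chi_jg\to g$ in $V$. Hence $C_c^\infty$ is dense in $V$. Also $\vp(x,\cdot)\in V$.
\item $|\beta(g)|_D\le\operatorname{Lip}(\beta)|g|_D$ if $\beta(0)=0$, and $g\mapsto g_+$ is continuous on $V$.
\end{itemize}
Finally, for every $\ve>0$,
\begin{equation}\label{interp}
|\jb v^{(\nu-1)/2}g|_2^2\le\ve|g|_D^2+C_\ve|\1_{|v|\le1/\ve}\,g|_2^2 .
\end{equation}

\subsection{Collision operator}\label{SecColl}
Angular integrals are limits of integrals over $\theta>\ve$, and algebraic identities are first written for that truncated kernel. Put $\Lambda(y)=|y|^\ga\jb y^{2s}$. Since $l\ge\ga+10$,
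\begin{equation}\label{conv}
\int\jb u^{1-l}\Lambda(v-u)\,du\lesssim\jb v^\nu .
\end{equation}

The weak form of the collision operator is
\begin{equation}\label{weak}
(\Ga(\psi,g),h)=\iint\psi_*\,g\,\mathcal A_h\,dvdv_*,\qquad
\mathcal A_h(v,v_*)=\int B\big((\mh)'_*h'-\mh_*h\big)\,d\sigma .
\end{equation}
With $r=|v-v_*|$ and $\omega$ on the unit circle orthogonal to $v-v_*$, we have
\[
v'-v=v_*-v'_*=-\sin^2\tfrac\theta2\,(v-v_*)+\tfrac12r\sin\theta\,\omega .
\]
The term linear in $\omega$ has mean zero. By Taylor's formula, the $\omega$-average of the difference in $\mathcal A_h$ is therefore at most $C\|h\|_{W^{2,\infty}}\min\{1,\theta^2\jb r^2\}$. Integration in $\theta$ gives
\begin{equation}\label{Abound}
|\mathcal A_h|\lesssim\|h\|_{W^{2,\infty}}\Lambda(v-v_*).
\end{equation}

For a pointwise formula, fix $v$ and $\theta$, and in the gain term put $u=v'_*$ and $z=v'-v$. Then $v_*=u+z$ and $|v-u|=r\cos\frac\theta2$. Moreover $z=|v-u|\tan\frac\theta2\,\tilde\omega$ for a unit vector $\tilde\omega\perp v-u$. The orthonormal pair $(\frac{v-v_*}{r},\omega)$ is carried to $(\frac{v-u}{|v-u|},\tilde\omega)$ by a rotation through $\frac\theta2$ in its own plane, and this preserves the invariant measure on such pairs. So $dv_*d\omega=\cos^{-3}\frac\theta2\,du\,d\tilde\omega$. Renaming $v_*$ as $u$ in the loss term, and setting $H(z)=\mh(u+z)g(v+z)$, we obtain
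\[
\Ga(\psi,g)(v)=\int\psi(u)|v-u|^\ga\int_0^{\pi/2}\!\!\int_{\Sph^1}\Big(\frac{H(z)}{\cos^{3+\ga}\frac\theta2}-H(0)\Big)b\sin\theta\,d\tilde\omega\,d\theta\,du .
\]
The same Taylor argument gives
\begin{equation}\label{carl}
|\Ga(\psi,g)(v)|\lesssim\int|\psi(u)|\,\Lambda(v-u)\,\|H\|_{C^2(|z|\le|v-u|)}\,du .
\end{equation}
By approximation, this formula for $g=\vp$ or $g=\mh$ agrees with the continuous extension given by Theorem \ref{GS}. So does \eqref{weak} when $h\in C_c^\infty$, $g\in V$ and $|\psi|+|g|\lesssim\jb v^{-l}$.

\begin{Lem}[Pointwise estimates]\label{point}
Let $[\psi]=\|\jb v^l\psi\|_{L^\infty_v}$, and for $k\ge0$ let $q_v(u)=\jb v^k\jb u^{-k}-1$.
\begin{enumerate}
\item[(a)] If $g$, $\na g$ and $\na^2g$ are rapidly decreasing, then $|\Ga(\psi,g)(v)|\le C_{m,g}\jb v^{-m}|\jb\cdot^{-m}\psi|_2$ for every $m$.
\item[(b)] $|\Ga(\psi,1)|\lesssim[\psi]\jb v^\nu$, and $|\Ga(\psi,q_v)(v)|+|\Ga(\psi,q_v^2)(v)|\le C_k[\psi]\jb v^{\nu-1}$.
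\item[(c)] $\Ga(\mh,1)\le-c\jb v^\nu+C\jb v^\ga$.
\end{enumerate}
\end{Lem}

\begin{proof}
In \eqref{carl} we have $|z|\le|v-u|\le|v+z|+|u+z|$. Hence
\begin{equation}\label{geom}
\jb v+\jb u\lesssim\jb{v+z}\jb{u+z}.
\end{equation}

(a) By \eqref{geom}, $\|H\|_{C^2}$ decays faster than any power of $\jb v\jb u$. Since $\ga>-\frac32$, we have $\Lambda\in L^2_{\rm loc}$, and Cauchy--Schwarz applies.

(b) For $g=1$ we have $\|H\|_{C^2}\lesssim1$. Next, \eqref{geom} gives
\[
|q_v(v+z)|\lesssim\jb{u+z}^k\min\{1,|z|/\jb v\},\qquad
(|\na q_v|+|\na^2q_v|)(v+z)\lesssim\jb{u+z}^{k+1}/\jb v ,
\]
where for $|z|\le\jb v/2$ the first bound is the mean value theorem. Also $|z|\lesssim\jb u\jb{u+z}$, and the Gaussian absorbs all powers of $\jb{u+z}$. So $\|H\|_{C^2}\le C_k\jb u/\jb v$ for $g=q_v$ and for $g=q_v^2$. Now use \eqref{carl} and \eqref{conv}.

(c) We have
\[
2\Ga(\mh,1)=-\iint B\big((\mh)'_*-\mh_*\big)^2\,d\sigma dv_*+\iint B(\mu'_*-\mu_*)\,d\sigma dv_* .
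\]
By the change of variables above, the last term is $C\int|v-u|^\ga\mu(u)\,du\lesssim\jb v^\ga$. For large $|v|$, restrict the first integral to $|v_*|\le1$ and $3\le|v'_*-v_*|\le4$. There the square is bounded below and $\theta\approx|v|^{-1}$, so the integral is at least $c|v|^{\ga+2s}$.
\end{proof}

We fix a small $\de\in(0,1]$, subject to Lemmas \ref{energy} and \ref{barrier} and Theorem \ref{ThmL2}. Decreasing it does not affect the other constants. A function $\psi$ is called \emph{admissible} if
\[
|\psi|\le\de\vp\qquad\text{and}\qquad\Psi:=\mh+\psi\ge0 .
\]
Let $\1_\rho$ be the indicator of $\{|v|\le\rho\}$, and let $\Ga_k(\Psi,g)=\jb v^k\Ga(\Psi,\jb v^{-k}g)$.

\begin{Lem}[$L^2$ estimates]\label{energy}
If $\de$ is small and $\lam,\rho$ are large, then for admissible $\psi$ and $g,h\in V$:
\begin{enumerate}
\item[(a)] $(\Ga(\Psi,g),g)\le-c|g|_D^2+\lam|\1_\rho g|_2^2$;
\item[(b)] $|(\Ga_k(\Psi,g)-\Ga(\Psi,g),h)|\le C_k|g|_D\,|\jb v^{(\nu-1)/2}h|_2$;
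\item[(c)] $(\Ga(\Psi,g),g_+)\le(\Ga(\Psi,g_+),g_+)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By density we may take $g,h\in C_c^\infty$.

(a) Write $\Ga(\Psi,g)=Lg-\Ga(g,\mh)+\Ga(\psi,g)$. Theorem \ref{GS} and Lemma \ref{point}(a) bound the left side by $(-c+C\de)|g|_D^2+C|\jb v^{(\nu-1)/2}g|_2^2$. Apply \eqref{interp}.

(b) The pairing equals $\iiint B\mh_*\Psi'_*\,g'\,q_v(v')\,h$. Write $g'=g+(g'-g)$. The first part is $\int gh\,\Ga(\Psi,q_v)(v)\,dv$, which is controlled by Lemma \ref{point}(b). By Cauchy--Schwarz, the square of the second part is at most $J\int h^2\,\Ga(|\Psi|,q_v^2)(v)\,dv$, where
\[
J=\iiint B\mh_*|\Psi'_*|(g'-g)^2=(\Ga(|\Psi|,g^2),1)-2(\Ga(|\Psi|,g),g)+(\Ga(|\Psi|,1),g^2).
\]
The three terms are $O(|g|_D^2)$, by \eqref{Abound}, Theorem \ref{GS} and Lemma \ref{point}(b) respectively. Lemma \ref{point}(b) also bounds the remaining factor.

(c) Choose smooth $\beta_j\ge0$ vanishing near $(-\infty,0]$, with $\beta_j(\pm g)\to g_\pm$ in $H^1$. The functions $\beta_j(g)$ and $\beta_j(-g)$ have disjoint supports. So only the gain term in \eqref{weak} contributes to $(\Ga(\Psi,\beta_j(-g)),\beta_j(g))$, and it is nonnegative. In the limit, $(\Ga(\Psi,g_-),g_+)\ge0$.
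\end{proof}

\subsection{The barrier}
Define
\[
A_\psi g=\Ga(\Psi,g)-\lam\1_\rho g,\qquad \K h=\Ga(h,\mh)+\lam\1_\rho h .
\]
The equation in \eqref{B1} reads $Xf=A_ff+\K f$, and $(A_\psi g,g)\le-c|g|_D^2$ for admissible $\psi$.

\begin{Lem}\label{barrier}
On $\Si_-$ we have $R\vp\le(1-\frac\al2)\vp$. If $\de$ is small and $\rho$ is large, there is $C_*>0$ such that, for admissible $\psi$ and $|h|\le2\vp$,
\begin{equation}\label{super}
A_\psi\vp-v\cdot\na_x\vp+|\K h|\le C_*\1_\rho\,\vp .
\end{equation}
Each term on the left is $O(\jb v^{\nu-l})$, and hence belongs to $L^2_v$.
\end{Lem}

\begin{proof}
The first claim is trivial for inflow. In the Maxwell case, $\vartheta(v\cdot n)=1$ on $\Si_-$, so $\vp(x,R_Lv)\le\vp(x,v)$ there. Moreover $\sqrt{2\pi}\int_{0<u_1<1/2}\mu\,u_1\,du=1-e^{-1/8}<\frac14$. The choice of $a_l$ then gives $R_D\vp\le(\frac14+\frac14)a_l\mh\le\frac12\vp$ on $\Si_-$. This proves the first claim.

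By Lemma \ref{point}(b),(c) with $k=l$,
\[
\jb v^l\,\Ga(\Psi,\jb\cdot^{-l})=\Ga(\mh,1)+\Ga(\psi,1)+\Ga(\Psi,q_v)(v)\le(-c+C\de)\jb v^\nu+C\jb v^\ga+C\jb v^{\nu-1}.
\]
The terms $\Ga(\Psi,\vp-\jb\cdot^{-l})$ and $\Ga(h,\mh)$ are rapidly decreasing by Lemma \ref{point}(a), and so is $v\cdot\na_x\vp$. Thus the left side of \eqref{super} is negative for $|v|>\rho$, and it is bounded for $|v|\le\rho$.
\end{proof}

\subsection{The trace lemma}
On the boundary of $Z$ let $N=-1$ at $t=0$, $N=1$ at $t=T$, and $N=v\cdot n$ on $(0,T)\times\Si$. Put $\pa_\pm Z=\{\pm N>0\}$. We give these sets the surface measure multiplied by $|N|$.

\begin{Lem}\label{trace}
Every $f\in\W$ has a trace on $\pa_\pm Z$. The trace is linear, preserves order, and is the usual restriction on $C^1$ functions.

If the trace is in $L^2(\pa_-Z)$, then it is in $L^2(\pa_+Z)$ and $f\in C([0,T];L^2)$. In that case, for $\beta(r)=r$, $r^2$ or $r_+^2$, and for $\Phi\in C^1_c(\R^7)$,
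\begin{equation}\label{green}
\int_{\pa Z}\beta(f)\,\Phi N=\int_Z\beta(f)\,X\Phi+\int_Q(Xf,\beta'(f)\Phi).
\end{equation}
For the two quadratic choices of $\beta$ one may take $\Phi=1$.

For any $f\in\W$, formula \eqref{green} with $\beta(r)=r$ holds for $\Phi$ supported near a point of $\pa_\pm Z$. It therefore characterizes the trace.
\end{Lem}

\begin{proof}
Since $X$ commutes with cutoffs in $v$, it suffices to construct the trace when $f$ has bounded velocity support. Take a partition of unity on $\overline Q$. Translate each piece in $(t,x)$ so that it is defined near $\overline Q$, and mollify it in $(t,x)$. Translation and mollification commute with $X$. Mollifying afterwards in $v$, we obtain $f_j\in C_c^\infty(\R^7)$ with a common velocity support such that $f_j\to f$ in $L^2(Q;H^s)$ and $Xf_j\to Xf$ in $L^2(Q;H^{-s})$.

Let $m=t(T-t)\,v\cdot n(x)+(2t-T)\operatorname{dist}(x,\pa\Omega)$. Then $mN>0$ on $\pa_\pm Z$. For $u=f_i-f_j$,
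\[
\int_{\pa Z}u^2\,mN=\int_Z(u^2Xm+2mu\,Xu)\longrightarrow0\qquad(i,j\to\infty).
\]
The limit of $f_j$ in $L^2(\pa Z;mN)$ defines the trace, and the last assertion follows.

Suppose that $\beta,\beta',\beta''$ are bounded. Formula \eqref{green} holds for $f_j$. Along a subsequence the boundary term converges by dominated convergence, and $\beta'(f_j)\Phi\rightharpoonup\beta'(f)\Phi$ in $L^2(Q;H^s)$. So \eqref{green} holds for $f$. Taking $\beta$ to vanish exactly on $(-\infty,0]$ shows that the trace preserves order.

Now take $\beta_j(r)=r_+^2/(1+r_+^2/j^2)$ and $\Phi=\chi_i$. The right side of \eqref{green} is bounded uniformly in $i$ and $j$. By Fatou's lemma, $f_+\in L^2(\pa_+Z)$, and the same argument applies to $-f$. We can now pass to the limit for any $\Phi$, which gives \eqref{green} for $r_+^2$ and $r^2$. The functions $j\arctan(r/j)$ give it for $\beta(r)=r$. Finally, on the intervals $(0,t)$, the linear formula shows that $f(t)$ is weakly continuous, and the quadratic one that $\|f(t)\|$ is continuous.
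\end{proof}

\section{The linear equation with inflow}\label{SecLin}

In this section $\psi=\psi(t,x,v)$ is admissible.

\begin{Lem}[Comparison]\label{comp}
Let $u\in\W$ satisfy $Xu-A_\psi u=S\in L^2(Z)$, with trace in $L^2(\pa_-Z)$. If $u\le0$ on $\pa_-Z$ and $S\le0$ a.e.\ on $\{u>0\}$, then $u\le0$.
\end{Lem}

\begin{proof}
By \eqref{green} and Lemma \ref{energy},
\[
0\le\int_{\pa_+Z}u_+^2N=2\int_Q(A_\psi u+S,u_+)\le-2c\int_0^T\|u_+\|_D^2\,dt .\qedhere
\]
\end{proof}

\begin{Thm}\label{linear}
Let $k\ge0$, $\jb v^kS\in L^2(Z)$ and $\jb v^kf_{\rm in}\in L^2(\pa_-Z)$. There is a unique $f\in\W$ with
\[
Xf=A_\psi f+S,\qquad f=f_{\rm in}\ \text{ on }\pa_-Z,
\]
and $\jb v^kf\in\W$. There is $\lam_k$ such that, if $S=0$ and $f(0)=0$, then
\begin{equation}\label{contr}
\int_0^Te^{-2\lam_kt}\|\jb v^kf\|_{\Si_+}^2\,dt\le\int_0^Te^{-2\lam_kt}\|\jb v^kf\|_{\Si_-}^2\,dt .
\end{equation}
\end{Thm}

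\begin{proof}
Uniqueness follows from Lemma \ref{comp}. Let $\tilde A=\Ga_k(\Psi,\cdot)-\lam\1_\rho-\lam_k$. By Theorem \ref{GS}, Lemma \ref{energy} and \eqref{interp}, $\tilde A$ is bounded from $V$ to $V'$, and $-\tilde A$ is coercive if $\lam_k$ is large. The function $u=e^{-\lam_kt}\jb v^kf$ should solve $Xu=\tilde Au+\tilde S$ with data $u_{\rm in}$, where $\tilde S$ and $u_{\rm in}$ are $S$ and $f_{\rm in}$ multiplied by the same factor.

Apply Theorem \ref{Lions} with $\mathcal H=L^2(Q;V)$. Let $\mathcal T$ consist of the restrictions of functions in $C_c^\infty(\R^7)$ that vanish on $\pa_+Z$, with $\|\Phi\|_{\mathcal T}^2=\|\Phi\|_{\mathcal H}^2+\|\Phi\|_{L^2(\pa_-Z)}^2$. The form $a(u,\Phi)=-\int_ZuX\Phi-\int_Q(\tilde Au,\Phi)$ is coercive on $\mathcal T$, because $-\int_Z\Phi X\Phi=\frac12\|\Phi\|^2_{L^2(\pa_-Z)}$. We obtain $u\in\mathcal H$ with
\[
a(u,\Phi)=\int_Z\tilde S\Phi+\int_{\pa_-Z}u_{\rm in}\Phi|N|\qquad(\Phi\in\mathcal T).
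\]
Thus $Xu=\tilde Au+\tilde S$ and $u\in\W$. By Lemma \ref{trace} its incoming trace is $u_{\rm in}$. Formula \eqref{green} for $u^2$ gives \eqref{contr}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} estimate}\label{SecInf}

\begin{Thm}\label{ThmInf}
Let $f$ be an admissible solution of \eqref{B1} on $[0,T]$, with either boundary condition. Put $M=\|f\|_\vp$ and $\ve=\max\{\|f_0\|_\vp,\|g\|_\vp\}$. Then
\begin{equation}\label{Linf}
M\le\ve+CM^{1-2\zeta}\,\|\1_\rho f\|_{L^2(Z)}^{2\zeta}.
\end{equation}
\end{Thm}

\subsection{Sources on sets of small measure}

\begin{Lem}\label{small}
Let $\psi$ be admissible and let $E\subset Z\cap\{|v|\le\rho\}$ be measurable. The solution of $Xz=A_\psi z+\1_E$ with $z=0$ on $\pa_-Z$ satisfies $z\ge0$ and
\[
\int_Ez\le C|E|^{1+\zeta}.
\]
\end{Lem}

\begin{proof}
Lemma \ref{comp} gives $z\ge0$. By \eqref{green} for $z^2$ and the coercivity of $-A_\psi$, we have $c\int_0^T\|z\|_D^2\,dt\le\int_Ez$. Cauchy--Schwarz then gives
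\begin{equation}\label{zen}
\int_0^T\|z\|_D^2\,dt\lesssim|E| .
\end{equation}

Let $\eta\in C_c^\infty(\R^7)$ with $0\le\eta\le1$. Let $Y_\tau$ be the stable process in $\R^3$ with generator $-(-\Delta)^s$ and $Y_0=0$. Define
\[
\Phi(t,x,v)=\int_0^\infty e^{-\tau}\,\mathbb E\,\eta\Big(t+\tau,\ x+\tau v+\int_0^\tau Y_r\,dr,\ v+Y_\tau\Big)\,d\tau .
\]
This is the resolvent of the fractional Kolmogorov operator. Thus $\Phi\ge0$, all derivatives of $\Phi$ lie in $L^2(\R^7)$, and
\begin{equation}\label{kol}
-X\Phi+\Phi+(-\Delta_v)^s\Phi=\eta\qquad\text{in }\R^7 .
\end{equation}
The pair $(\int_0^\tau Y_r\,dr,Y_\tau)$ has characteristic function $\exp(-\int_0^\tau|\xi_2+r\xi_1|^{2s}dr)$. By scaling, its $L^1$ norm is $C\tau^{-3-3/s}$, so the pair has a density bounded by $C\tau^{-3-3/s}$. Splitting the integral for $\Phi$ at $\tau_0$ gives
\[
\Phi\le\tau_0+C\tau_0^{-3-3/s}\|\eta\|_{L^1}.
\]
Optimizing in $\tau_0$, we get $\Phi\lesssim\|\eta\|_{L^1}^{2\zeta}$. Multiplying \eqref{kol} by $\Phi$ now gives
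\begin{equation}\label{Phien}
\|\Phi\|^2_{L^2(\R^4;H^s)}\lesssim\int\eta\Phi\lesssim\|\eta\|_{L^1}^{1+2\zeta}.
\end{equation}

Choose $j$ with $\chi_j=1$ on $\{|v|\le\rho\}$, and use $\chi_j\Phi$ in the linear Green formula for $z$. The boundary term is nonnegative, since $z=0$ on $\pa_-Z$ and $z\Phi\ge0$ on $\pa_+Z$. By \eqref{kol}, Theorem \ref{GS}, \eqref{zen} and \eqref{Phien},
\[
\int_Zz\chi_j\eta\le\int_Q\big(\chi_jz,\Phi+(-\Delta_v)^s\Phi\big)+\int_Q(A_\psi z+\1_E,\chi_j\Phi)\lesssim|E|^{\frac12}\|\eta\|_{L^1}^{\frac12+\zeta}.
\]
Let $\eta\to\1_E$ in $L^1$.
\end{proof}

\subsection{Level functions and proof of Theorem \ref{ThmInf}}
We may assume $M>\ve$. Put $K_0=\max\{\ve,(1-\frac\al2)M\}$, so that $K_0\ge M/2$. For $K\ge K_0$ let
\[
u_K=f-K\vp,\qquad E_K=\{u_K>0\}\cap\{|v|\le\rho\}.
\]
Suppose $K_0\le K\le M$. The trace of $f$ satisfies $|f|\le M\vp$, so $Rf\le(1-\frac\al2)M\vp\le K\vp$ by Lemma \ref{barrier}. Hence, for both boundary conditions,
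\[
u_K\le0\quad\text{on }\pa_-Z .
\]
Since $|f/K|\le2\vp$, inequality \eqref{super} gives
\[
Xu_K-A_fu_K=K\big(A_f\vp-v\cdot\na_x\vp\big)+\K f\le C_1M\1_\rho .
\]
Let $z_K\ge0$ be given by Lemma \ref{small} with $\psi=f$ and $E=E_K$. Wherever $u_K-C_1Mz_K>0$ we have $u_K>0$, and hence $\1_\rho=\1_{E_K}$. Lemma \ref{comp} therefore yields
\begin{equation}\label{dom}
u_K\le C_1Mz_K\quad\text{in }Z .
\end{equation}
For $K'>K$ we have $u_K\ge c(K'-K)$ on $E_{K'}\subset E_K$. Integrating \eqref{dom} over $E_{K'}$ and using Lemma \ref{small}, we find
\[
(K'-K)\,|E_{K'}|\le C_2M|E_K|^{1+\zeta}.
\]
This also holds, trivially, for $K>M$.

Put $h=2^{1+1/\zeta}C_2M|E_{K_0}|^\zeta$ and $K_j=K_0+h(1-2^{-j})$. By induction, $|E_{K_j}|\le2^{-j/\zeta}|E_{K_0}|$, so $|E_{K_0+h}|=0$. If $K_0+h\le M$, then $z_{K_0+h}=0$, and \eqref{dom} shows that $f\le(K_0+h)\vp$ for all velocities. If $K_0+h>M$, this bound is trivial.

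Chebyshev's inequality gives $|E_{K_0}|\lesssim M^{-2}\|\1_\rho f\|_{L^2(Z)}^2$. The same argument applies to $-f$, which solves $X(-f)=A_f(-f)+\K(-f)$. Therefore
\[
M\le\max\{\ve,(1-\tfrac\al2)M\}+CM^{1-2\zeta}\|\1_\rho f\|_{L^2(Z)}^{2\zeta}.
\]
In either case of the maximum, \eqref{Linf} follows.\qed

\section{\texorpdfstring{$L^2$--$L^\infty$}{L2--L-infinity} estimate and global existence}\label{SecNon}

\subsection{Local nonlinear theory}

\begin{Prop}\label{local}
Let $T_0=(\log2)/C_*$. If $f_0,g\ge-\mh$ and $\|f_0\|_\vp,\|g\|_\vp\le\de/2$, then \eqref{B1} has an admissible solution on $[0,T_0]$.
\end{Prop}

\begin{proof}
Let $T=T_0$ and $M(t)=\frac\de2e^{C_*t}\le\de$. Let $\mathcal C$ be the set of pairs $(\psi,h)\in L^2(Z)\times L^2((0,T)\times\Si_+)$ such that both components are at least $-\mh$ and at most $M(t)\vp$ in absolute value. This set is nonempty and convex, and it is compact and metrizable in the weak topology. For $(\psi,h)\in\mathcal C$, use Theorem \ref{linear} to solve
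\[
Xf=A_\psi f+\K\psi,\qquad f(0)=f_0,\qquad f|_{\Si_-}=g+Rh .
\]
We show that $(\psi,h)\mapsto(f,f|_{\Si_+})$ is a weakly continuous map of $\mathcal C$ into itself. A fixed point, given by the Schauder--Tychonoff theorem, is the required solution.

\emph{Invariance.} By Lemma \ref{barrier}, the functions $u=\pm f-M(t)\vp$ satisfy $Xu-A_\psi u\le0$, and $u\le0$ on $\pa_-Z$. Also
\[
(X-A_\psi)(\mh+f)=\lam\1_\rho\Psi\ge0,
\]
and $\mh+f\ge0$ on $\pa_-Z$. Lemma \ref{comp} gives the required bounds for $f$, and hence for its trace.

\emph{Continuity.} Let $(\psi_j,h_j)\rightharpoonup(\psi,h)$, with corresponding solutions $f_j$. By \eqref{green}, the $f_j$ are bounded in $\W$. Apply Theorem \ref{aver} after cutting off inside $Z$. Along a subsequence, $f_j$ converges weakly in $\W$ and almost everywhere to some $f$, and the traces converge weakly.

We pass to the limit in the linear Green formula with $\Phi\in C_c^\infty$. The only term that is not linear is
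\[
\int_Q\int\psi_j(v_*)\Big(\int f_j(v)\,\mathcal A_\Phi(v,v_*)\,dv\Big)dv_* .
\]
By \eqref{Abound}, \eqref{conv} and $|f_j|\le\vp$, the inner integral converges almost everywhere and is $O(\jb{v_*}^\nu)$. Moreover $\jb{v_*}^l\psi_j$ converges weakly-$*$ in $L^\infty$, and $\jb{v_*}^{\nu-l}$ is integrable. So this term converges. By Lemma \ref{trace}, $f$ solves the linear problem for $(\psi,h)$, and its trace is the limit of the traces. By uniqueness the whole sequence converges.
\end{proof}

\subsection{Global nonlinear theory}
The following estimate is proved in Section \ref{SecL2}, independently of the $L^\infty$ estimate.

\begin{Thm}\label{ThmL2}
If $\de$ is small, every admissible solution of \eqref{B1} on $[0,T]$ satisfies \eqref{L2} for $t\le T$, with $c_0$ independent of $k$ and $l$. In the Maxwell case we assume $\int f_0\mh=0$.
\end{Thm}

\begin{proof}[Proof of Theorems \ref{ThmIn} and \ref{ThmMax}]
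Let $f$ be an admissible solution on $[0,T]$. Theorem \ref{ThmL2} with $k=\kappa=0$ gives $\|f\|_{L^2(Z)}^2\le C\ve_1$. By Theorem \ref{ThmInf}, $M=\|f\|_\vp\le1$ satisfies
\begin{equation}\label{final}
M\le\ve_\infty+CM^{1-2\zeta}\ve_1^\zeta\le\ve_\infty+C\ve_1^\zeta .
\end{equation}
In the Maxwell case $\ve_1\lesssim\ve_\infty^2$. So in both cases $M\le\de/2$ if $\ve_*$ is small, uniformly in $T$.

Proposition \ref{local} provides an admissible solution on $[0,T_0]$. By \eqref{final} and Lemma \ref{trace}, $f(T_0)$ again satisfies the hypotheses of that proposition. The traces at $t=T_0$ agree, so the next piece joins the first to form an admissible solution on $[0,2T_0]$. Estimate \eqref{final} applies to it with the original data. By induction we obtain a global solution satisfying $F\ge0$, \eqref{L2} and \eqref{final}.

In the Maxwell case, Young's inequality in the first part of \eqref{final} gives $M\le2\ve_\infty+C\ve_1^{1/2}\lesssim\ve_\infty$. This is the second estimate in \eqref{LinfMax}.
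\end{proof}

\section{The a priori \texorpdfstring{$L^2$}{L2} decay theory}\label{SecL2}

We prove Theorem \ref{ThmL2}. Let $f$ be an admissible solution. Then $|f|_2\le C\de$, with $C$ independent of $l$ because $\vp$ decreases with $l$. All time derivatives below are justified by \eqref{green} on subintervals, after removing velocity cutoffs.

Define $\bar f(t,x)$ on $\pa\Omega$ by $R_Df=\bar f\mh$ in the Maxwell case, and by $\bar f=0$ in the inflow case. Put $f^\flat=f-\bar f\mh$ on $\Si$, and $\|\cdot\|_\Si^2=\|\cdot\|_{\Si_+}^2+\|\cdot\|_{\Si_-}^2$. The full dissipation and the part of it supplied by the energy identity are
\[
\DD^2=\|f\|_D^2+\|f\|_\Si^2,\qquad
\RR^2=\|(I-P)f\|_D^2+\|f^\flat\|_\Si^2+\de\|f\|_D^2 .
\]
In the Maxwell case, $f^\flat$ is orthogonal to $\mh$ on $\Si_+$, and $f^\flat=(1-\al)f^\flat(x,R_Lv)$ on $\Si_-$. So $\|f\|_{\Si_+}^2-\|f\|_{\Si_-}^2\ge\frac\al2\|f^\flat\|_\Si^2$. In the inflow case the same difference equals $\|f^\flat\|_\Si^2-2\|g\|_{\Si_-}^2$. Thus Theorem \ref{GS} gives
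\begin{equation}\label{basic}
\frac d{dt}\|f\|^2+c\RR^2\le C\de\DD^2+2\|g\|_{\Si_-}^2 .
\end{equation}

\subsection{Macroscopic estimate}

\begin{Lem}\label{macro}
There is a function $I(t)$ with $|I|\lesssim\|f\|^2$ and $I'\ge c\DD^2-C\RR^2$.
\end{Lem}

\begin{proof}
Write $Pf=(\fa+\fb\cdot v+\fc\,\frac{|v|^2-3}2)\mh$, and $\pi_pf=\int fp\mh\,dv$ for a polynomial $p$. With norms in $L^2(\Omega)$ and $L^2(\pa\Omega)$,
\begin{equation}\label{Dsum}
\DD^2\approx\|\fa\|^2+\|\fb\|^2+\|\fc\|^2+\|\bar f\|^2+\RR^2 .
\end{equation}
Test the equation with $p\mh Y(x)$, where $Y\in H^1(\Omega)$. Since $Xf=L(I-P)f+\Ga(f,f)$,
\begin{equation}\label{mom}
(\pa_t\pi_pf,Y)=\int_\Omega\pi_{vp}Pf\cdot\na Y-\Big(\int vp\,\mu\,dv\Big)\cdot\int_{\pa\Omega}\bar f\,Yn+O(\RR\|Y\|_{H^1}).
\end{equation}
In particular, in the dual of $H^1(\Omega)$,
\begin{equation}\label{dt}
\|\pa_t\pi_pf\|_{(H^1)'}\lesssim\DD,\qquad\|\pa_t\fa\|_{(H^1)'}\lesssim\|\fb\|+\RR .
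\end{equation}
Let $U[h]$ be the Newtonian potential, so that $\Delta U[h]=h\1_\Omega$ in $\R^3$. The map $h\mapsto\na U[h]$ is bounded from $L^2(\Omega)$ to $H^1(\Omega)$. It is also bounded from $H^1(\Omega)'$ to $L^2(\Omega)$, because $\dot H^1(\R^3)$ restricts to $H^1(\Omega)$. This allows us to use its components, which depend on time, in \eqref{mom}.

\emph{Momentum and temperature.} Let $p_i=v_i(|v|^2-5)$ and $p_{ij}=v_iv_j-\frac13|v|^2\de_{ij}$. For these polynomials $\int vp\mu\,dv=0$, and $p\mh\perp\ker L$, so that $\|\pi_pf\|\lesssim\RR$. Gaussian integration gives
\[
\pi_{v_mp_i}Pf=5\fc\,\de_{im},\qquad\pi_{v_mp_{ij}}Pf=\fb_i\de_{jm}+\fb_j\de_{im}-\tfrac23\fb_m\de_{ij}.
\]
Set $I_1=\sum_i(\pi_{p_i}f,\pa_iU[\fc])+\sum_{i,j}(\pi_{p_{ij}}f,\pa_jU[\fb_i])$. By \eqref{mom} and \eqref{dt},
\[
I_1'=5\|\fc\|^2+\|\fb\|^2+\tfrac13\|\na\operatorname{div}U[\fb]\|_{L^2(\R^3)}^2+O(\RR\DD).
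\]

\emph{Density.} In the inflow case let $U_0=U[\fa]$. In the Maxwell case, testing with $\mh$ shows that mass is conserved, so $\int_\Omega\fa=0$. We then let $U_0$ solve $\Delta U_0=\fa$ in $\Omega$ and $\pa_nU_0=0$ on $\pa\Omega$. The map $\fa\mapsto\na U_0$ has the same two bounds as above, and $\bar f\,\pa_nU_0=0$ in both cases. Since $\pi_{v_iv_j}Pf=(\fa+\fc)\de_{ij}$, the function $I_2=(\fb,\na U_0)$ satisfies
\[
I_2'\ge\|\fa\|^2-C(\|\fb\|+\|\fc\|+\RR)\DD .
\]

\emph{Boundary.} Let $I_3=-\int_{\Omega\times\R^3}\chi(v)(v\cdot n)f^2$. By \eqref{green} and Theorem \ref{GS},
\[
I_3'\ge\int_\Si\chi\,(v\cdot n)^2f^2\,dSdv-C\|f\|_D^2\ge c\|\bar f\|^2-C\big(\|\fa\|^2+\|\fb\|^2+\|\fc\|^2+\RR^2\big).
\]

Take $I=\Theta I_1+I_2+\eta I_3$, choosing first $\eta$ small and then $\Theta$ large. The claim follows from \eqref{Dsum} and Young's inequality.
\end{proof}

Let $\mathcal E=\|f\|^2-\eta I$, with a new small constant $\eta$ independent of $\de$. If $\de$ is small, \eqref{basic} and Lemma \ref{macro} give
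\begin{equation}\label{hypo}
\mathcal E\approx\|f\|^2,\qquad\mathcal E'+c\DD^2\le2\|g\|_{\Si_-}^2 .
\end{equation}

\subsection{Weighted estimate and proof of Theorem \ref{ThmL2}}
Suppose that the right side of \eqref{L2} is finite at $t=T$, and put $u=\jb v^kf$. We first check that $u\in\W$, with traces in $L^2$.

Regard $\psi=f$, $S=\K f$ and $R_Df$ as given; the last two are rapidly decreasing in $v$. In the inflow case the claim follows from Theorem \ref{linear}. In the Maxwell case, given data $h$ on $(0,T)\times\Si_-$, solve the linear problem with initial datum $f_0$, and call its outgoing trace $\tilde h$. By \eqref{contr}, the map
\[
h\longmapsto(1-\al)\tilde h(x,R_Lv)+\al R_Df
\]
is a strict contraction for the $L^2$ norm with weight $e^{-\lam_jt}\jb v^j$, both for $j=0$ and for $j=k$. Its unique fixed point for $j=0$ is $f|_{\Si_-}$, which therefore lies in the weighted space. Theorem \ref{linear} now gives the claim.

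We have $Xu=\Ga_k(\mh+f,u)+\jb v^k\Ga(f,\mh)$. Let $m=1-q\,x\cdot v/\jb v$, where $q>0$ is small, independent of $k$, and such that $|m-1|\le\al/4$ on $\overline\Omega\times\R^3$. For $\mathcal E_k=\int mu^2$, formula \eqref{green} gives
\[
\mathcal E_k'+\int_\Si mu^2(v\cdot n)+q\int\frac{|v|^2}{\jb v}u^2=2(Xu,mu).
\]
By Theorem \ref{GS} and Lemma \ref{energy}(a),
\[
(\Ga(\mh+f,u),mu)\le(-c+Cq)\|u\|_D^2+C_k\|f\|_D^2 .
\]
By Lemma \ref{energy}(b), \eqref{interp} and Lemma \ref{point}(a), the rest of $(Xu,mu)$ is at most $\frac c2\|u\|_D^2+C_k\|f\|_D^2$. On the boundary, convexity gives
\[
\|u\|_{\Si_-}^2\le(1-\al)\|u\|_{\Si_+}^2+C_k\DD^2+\|\jb v^kg\|_{\Si_-}^2 .
\]
Finally, $\|u\|^2\lesssim\|u\|_D^2+\int|v|^2\jb v^{-1}u^2$ for both hard and soft potentials. Combining these bounds, we obtain
\begin{equation}\label{wk}
\mathcal E_k'+c\big(\|u\|^2+\|u\|_D^2+\|u\|_{\Si_+}^2\big)\le C_k\DD^2+C\|\jb v^kg\|_{\Si_-}^2,
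\end{equation}
where $c$ is independent of $k$ and $l$.

Add a small multiple of \eqref{wk} with $k=0$ to \eqref{hypo}. This gives $\tilde{\mathcal E}\approx\|f\|^2$ with
\[
\tilde{\mathcal E}'+c(\tilde{\mathcal E}+\DD^2)\le C\|g\|_{\Si_-}^2 .
\]
Hence, for a small $c_0$ and every $\kappa\in[0,c_0]$,
\[
\int_0^te^{2\kappa\tau}\DD^2\,d\tau\lesssim\|f_0\|^2+\int_0^te^{2\kappa\tau}\|g\|_{\Si_-}^2\,d\tau .
\]
Now multiply \eqref{wk} by $e^{2\kappa t}$ and integrate. If $c_0$ is small compared with the constant $c$ in \eqref{wk}, the term $2\kappa\mathcal E_k$ is absorbed, and \eqref{L2} follows.\qed

\appendix
\section{Two constants in the Maxwell estimates}\label{App}

The following proposition justifies Remark \ref{compare}. It is not used in the proofs above.

\begin{Prop}
Consider the Maxwell boundary condition.
\begin{enumerate}
\item[(a)] There are arbitrarily small data satisfying the hypotheses of Theorem \ref{ThmMax} for which $e^{c_0t}\|f(t)\|^2\le\|f_0\|^2$ fails at small $t>0$, for every $c_0>0$.
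\item[(b)] Let $W\approx\jb v^l$ be continuous, with $W(x,R_Lv)=W(x,v)$ on $\Si$. There is $\eta>0$ with the following property. For every small $\ve$ and every $k$, there are data satisfying those hypotheses, with $\|Wf_0\|_{L^\infty}=\ve$ and $\|\jb v^kf_0\|$ arbitrarily small, for which $\|Wf\|_{L^\infty}\ge(1+\eta)\ve$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Take $f_0=\fa(x)\mh$, with $\fa\in C_c^\infty(\Omega)$ small, nonzero and of mean zero. Test the equation with $f_0$. The collision and boundary terms vanish, and $(f_0,v\cdot\na_xf_0)=0$. So $(f(t),f_0)=\|f_0\|^2+o(t)$, and hence $\|f(t)\|\ge\|f_0\|-o(t)$.

(b) Fix $x_0\in\pa\Omega$ and let $p=1/W(x_0,\cdot)$. On incoming velocities, $Rp-p=\al(R_Dp-p)$ has zero integral against $\mh|v\cdot n|$. It does not vanish identically, because $p$ is not Gaussian. So there are $j$ and $\eta>0$ such that $R(\chi_jp)\ge(1+\eta)p$ on an open set of incoming velocities.

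Take $f_0=\ve\chi_j(v)(h_1(x)-h_2(x))/W$. Here $h_1,h_2$ are continuous, take values in $[0,1]$ and have small disjoint supports; $h_1(x_0)=1$; and $h_2$ is chosen so that the mass is zero. For small $\ve$ we have $f_0\ge-\mh$. The $L^2$ norms of $f_0$ tend to zero as the supports shrink.

For fixed $f_0$, consider $f(\tau t,x_0+\tau x,v)$ as $\tau\to0$. These functions and their traces are bounded by $C\jb v^{-l}$, and the rescaled domains converge locally in $C^1$ to a half-space. By \eqref{Abound}, the collision term in the Green formula is $O(\tau)$. Any weak-$*$ limit therefore solves $Xf=0$ in the half-space, with initial datum $\ve\chi_jp$ and the Maxwell condition at $x_0$. Outgoing characteristics start at $t=0$, so the outgoing trace of the limit is $\ve\chi_jp$. The limit thus equals $\ve R(\chi_jp)$ on the characteristics that enter through the wall. The claim follows from lower semicontinuity of the $L^\infty$ norm.
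\end{proof}

\end{document}
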